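\documentclass{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The pseudorelativistic Hartree equation with a general kernel:
a sharp existence criterion and a variational inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the existence of
solitary waves of pseudorelativistic Hartree equations with a general
nonnegative kernel and an autonomous local potential. No radial
symmetry, no condition of Ambrosetti--Rabinowitz type and no upper
bound on the potential are needed. The main tool is a Pohozaev
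inequality valid for merely measurable kernels. For potentials
depending on $|x|$, we show that the reversed Ambrosetti--Rabinowitz
condition used by Mugnai can be dropped for the Newton kernel, whereas
its constant $4$ is optimal for the Yukawa kernel.
\end{abstract}

2020 AMS Subject Classification: 35Q55, 35A15, 35R11, 35Q40

\section{Introduction, motivations and main results}

The equation
\[
i\psi_t=\sqrt{-\Delta+m^2}\,\psi-\Big(\frac1{|x|}\ast|\psi|^2\Big)\psi
\quad\mbox{in }\R^3
\]
is the mean field model of a boson star, see \cite{FL}, \cite{LY}. In
\cite{M}, Mugnai replaced the Newton potential by a general kernel $W$
and added a local potential $F$. The profile of a solitary wave
$\psi=e^{-i\omega t}u(x)$ then solves
\begin{equation}\label{P}
\sqrt{-\Delta+m^2}\,u-\omega u-\la(W\ast u^2)u+F_s(x,u)=0
\quad\mbox{in }\R^N.
\end{equation}
Throughout the paper
\[
N\geq2,\qquad m\geq0,\qquad \omega<m,\qquad \la>0,\qquad
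2^\sharp=\frac{2N}{N-1},
\]
and $F$ is even in $s$, with $F(x,0)=0$. Evenness costs nothing in the
existence results, because the solutions we find are positive.

The main theorem of \cite{M} concerns $m>0$, radial kernels $W\geq0$ in
$L^r+L^\infty$ with $N/2<r<\infty$, and potentials such that
\begin{description}
\item[$F_1)$] $F(x,s)=F(|x|,s)\geq0$ and $F_s$ is a Carath\'eodory function;
\item[$F_2)$] $|F_s(x,s)|\leq C(|s|^{\ell-1}+|s|^{p-1})$, with
$2<\ell<p<2^\sharp$;
\item[$F_3)$] $0\leq sF_s(x,s)\leq kF(x,s)$ for some $k\geq2$.
\end{description}
It states that \eqref{P} has a positive radial solution if $k\leq4$. The
role of the reversed Ambrosetti--Rabinowitz condition $F_3)$ is to make
Palais--Smale sequences bounded.

Related existence results require some structure either of the local
term or of the kernel. General kernels are treated by Coti Zelati and
Nolasco \cite{CZN}, \cite{CZN2}, with power local terms, and by
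Cingolani and Secchi \cite{CS}, with an external potential. Riesz
kernels with a defocusing power are studied in \cite{BS}, \cite{BBS}.
Francesconi and Mugnai \cite{FM} consider focusing local terms on
bounded domains under a quasi--monotonicity assumption. Results in the
generality of Berestycki and Lions \cite{BL} are due to Ikoma \cite{I}
when $W=0$, and to \cite{MVS}, \cite{CGT}, \cite{CCD} for Choquard
equations with Riesz kernels. These last results use the behaviour of
the functional under dilations, which gives no information when $W$ is
only measurable.

Our purpose is to find out what \eqref{P} really requires.

\begin{defi}
A solution of \eqref{P} is a real function $u\in H^{1/2}(\R^N)$ such that
$F_s(x,u)\in L^1_{\rm loc}$ and \eqref{P} holds in the sense of
distributions.
\end{defi}

Under our assumptions, solutions are continuous, vanish at infinity and
belong to $H^1(\R^N)$ (Lemma \ref{reg}). Hence their extensions to the
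half space are weak solutions in the sense of \cite{M}. On the kernel we
always assume

\medskip
\noindent{\bf W)} $W\geq0$ is even and $(W-\ve)^+\in L^{N/2}(\R^N)$ for
every $\ve>0$.

\begin{rem}\label{const}
Condition {\bf W)} holds for every kernel of \cite{M} whose bounded part
tends to $0$ at infinity, and it includes the endpoint $r=N/2$. No decay
is required in \cite[Theorem 1.1]{M}, but some restriction is needed.
Indeed, $W\equiv1$ and $F\equiv0$ satisfy the hypotheses there, and then
\eqref{P} reads
$\sqrt{-\Delta+m^2}\,u=(\omega+\la\int u^2)u$. This forces $\hat u$ to
vanish outside a null set, so $u=0$. The step in \cite{M} which does not
apply to this kernel is the bound on $v_n(W\ast v_n^2)$ in $L^{q'}$ with
$q'<2$.
\end{rem}

We first consider potentials $F=F(s)$, for which we ask only that
\begin{description}
\item[$A)$] $F\in C^1(\R)$, \ $F'(s)=o(s)$ as $s\to0$, \ and \
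$\displaystyle\liminf_{s\to+\infty}F'(s)/s^{2^\sharp-1}\geq0$.
\end{description}
Thus $F$ may change sign, oscillate, or tend to $+\infty$ arbitrarily
fast. Our main result is the following.

\begin{theo}\label{main}
Assume {\bf W)} and $A)$, and let $w=\int_{\R^N}W\in[0,\infty]$. Then
\eqref{P} has a nontrivial solution if and only if
\begin{equation}\label{crit}
\frac{m-\omega}2s^2+F(s)<\frac{\la w}4s^4\quad\mbox{for some }s>0.
\end{equation}
In this case there is a strictly positive solution, which can be chosen
radial if $W$ is radial.
\end{theo}

If $W\neq0$, then $F_2)$ implies \eqref{crit}, since $2^\sharp\leq4$. So
for autonomous potentials the theorem of \cite{M} needs neither $F_3)$,
nor the sign of $F$, nor the radial symmetry of $W$. If $W\notin L^1$,
as for the Newton kernel, every $F$ satisfying $A)$ is admissible. For
powers, supercritical ones included, we obtain

\begin{cor}
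Assume {\bf W)}, $W\neq0$ and $F(s)=|s|^p/p$ with $p>2$. A nontrivial
solution exists exactly in the following cases:
\begin{itemize}
\item $p<4$, or $w=\infty$;
\item $p=4$ and $\la w>1$;
\item $p>4$ and
$m-\omega<\frac{(p-4)\la w}{2(p-2)}\big(\frac{p\la w}{2(p-2)}\big)^{2/(p-4)}$.
\end{itemize}
\end{cor}

The functional associated with \eqref{P} is
\[
J(u)=\frac12\int\big(\sqrt{|\xi|^2+m^2}-\omega\big)|\hat u|^2d\xi
+\int F(x,u)\,dx-\frac\la4\int(W\ast u^2)u^2dx,
\]
where $\hat u$ is the unitary Fourier transform. Our substitute for
$F_3)$ is the next inequality, whose right hand side involves neither $W$
nor $F$.

\begin{theo}\label{poho}
Assume {\bf W)} and $A)$. Every positive solution of \eqref{P} satisfies
\begin{equation}\label{ineq}
J(u)\geq\frac12\int\frac{\xi_j^2}{\sqrt{|\xi|^2+m^2}}\,|\hat u|^2d\xi,
\qquad j=1,\dots,N.
\end{equation}
\end{theo}

For $W=0$, equality in \eqref{ineq} is the Pohozaev identity in the
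direction $x_j$. To prove \eqref{ineq} we dilate every segment of every
level set of $u$ about its own midpoint. This deformation is Brock's
continuous Steiner symmetrization \cite{B1} followed by a dilation. The
point is that the composition commutes with translations, and therefore
acts favourably on the Hartree term for every $W\geq0$.

We now let $F$ depend on $x$, and use the following weakening of $F_2)$:
\begin{description}
\item[$F_2)'$] $F_s$ is a Carath\'eodory function, and $\sup_x|F_s(x,s)|$
is locally bounded, is $o(|s|)$ as $s\to0$ and is $o(|s|^{2^\sharp-1})$
as $|s|\to\infty$.
\end{description}

\begin{theo}\label{xdep}
Let $W\neq0$ be radial and assume {\bf W)}, $F_1)$ and $F_2)'$. Then
\eqref{P} has a positive radial solution
\begin{itemize}
\item[(a)] for almost every $\la>0$;
\item[(b)] for every $\la>0$, if $sF_s(x,s)\leq4F(x,s)$;
\item[(c)] for every $\la>0$, if $W$ is superharmonic and $W(x)=O(1/|x|)$
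as $x\to0$.
\end{itemize}
\end{theo}

Part (b) is essentially the theorem of \cite{M}, amended according to
Remark \ref{const}. Part (c) covers $W=|x|^{-\gamma}$ for $0<\gamma\leq1$
and $N\geq3$, so $F_3)$ is superfluous for the boson star equation. In
view of Theorems \ref{main} and \ref{xdep} one might expect $F_3)$ to be
superfluous in all cases. This is false, and not even the bound $k\leq4$
can be relaxed.

\begin{theo}\label{counter}
Let $N=3$, $0<\sigma<m$, $W(x)=e^{-\sigma|x|}/|x|$ and $k>4$. For every
$\omega<m$ close enough to $m$ and every $\la>0$ there is a potential $F$
satisfying $F_1)$, $F_2)$ and $F_3)$, with this $k$, for which \eqref{P}
has no positive radial solution.
\end{theo}

\begin{rem}
Theorem \ref{counter} does not exclude nonradial or sign changing
solutions. Also, when $F$ depends on $x$, we do not characterize all the
kernels for which $F_3)$ can be dropped.
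\end{rem}

\section{Proofs of the existence theorems}\label{ex}

We use the following notation:
\[
\begin{array}{ll}
\mu=m-\omega,\quad f=F_s, & |\cdot|_q\ \mbox{ the norm of }L^q(\R^N),\\[2pt]
L=\sqrt{-\Delta+m^2}-m, & P(\xi)=\sqrt{|\xi|^2+m^2}-m,\\[2pt]
Q(u)=\int P|\hat u|^2, & \|u\|^2=Q(u)+\mu|u|_2^2\ \mbox{ on }H=H^{1/2}(\R^N),\\[2pt]
B(\rho,\rho')=\int(W\ast\rho)\rho', & D(u)=B(u^2,u^2),\quad \Phi_u=W\ast u^2.
\end{array}
\]
Moreover, $H_r$ is the radial subspace of $H$, and $C_0$ is the space of
continuous functions vanishing at infinity.

We recall some standard properties of $L$ (cf. \cite[Chapter 7]{LL}). One has
\begin{equation}\label{sub}
P(\xi)=\int_0^\infty\big(1-e^{-\tau|\xi|^2}\big)\,d\nu(\tau),\qquad
d\nu=(4\pi)^{-1/2}\tau^{-3/2}e^{-m^2\tau}d\tau .
\end{equation}
Hence, with $K(z)=\int_0^\infty(4\pi\tau)^{-N/2}e^{-|z|^2/4\tau}d\nu>0$,
\[
Q(u)=\frac12\iint K(x-y)\big(u(x)-u(y)\big)^2dx\,dy,
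\]
and $Lu(x)={\rm p.v.}\int K(x-y)(u(x)-u(y))\,dy$ for smooth $u$. It follows that
\begin{equation}\label{lattice}
Q(u\vee v)+Q(u\wedge v)\leq Q(u)+Q(v),\qquad
Q\big(\sqrt{u^2+v^2}\big)\leq Q(u)+Q(v).
\end{equation}
By mollification we also get Kato's inequality:
$L|u|\leq{\rm sgn}(u)Lu$ if $u\in H$ and $Lu\in L^1_{\rm loc}$. The
operator $e^{-tL}$ is the convolution with a strictly positive
probability density, so $(L+a)^{-1}$ has a strictly positive integrable
kernel for $a>0$. If $z$ and $Lz$ are bounded and continuous, then
$Lz=\lim_{t\downarrow0}(z-e^{-tL}z)/t$ pointwise, and so
\begin{equation}\label{MP}
Lz(x)\geq0\quad\mbox{at every global maximum point $x$ of $z$.}
\end{equation}

By {\bf W)}, for every $\ve>0$ we can write
\begin{equation}\label{split}
W=W'+W'',\qquad 0\leq W'\in L^1\cap L^{N/2},\quad 0\leq W''\leq\ve .
\end{equation}
The kernels $W^{(j)}=\min\{W,j\}\one_{B_j}$ converge to $W$ in
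$L^{N/2}+L^\infty$; we put $w_j=\int W^{(j)}$. By the Young and Sobolev
inequalities,
\begin{equation}\label{young}
|B(u_1u_2,u_3u_4)|\leq C\|W\|_{L^{N/2}+L^\infty}\prod_{i=1}^4\|u_i\|.
\end{equation}

Fix $q\in(2,2^\sharp)$. The embedding $H_r\subset L^q$ is compact
\cite{L82}. Lions' lemma (see \cite{FQT} for fractional spaces) says that
a bounded sequence in $H$ either tends to $0$ in $L^q$, or has a
subsequence which, after translations, has a nonzero weak limit. If
$F_2)'$ holds, $(u_n)$ and $(r_n)$ are bounded in $H$ and $|r_n|_q\to0$, then
\begin{equation}\label{vanish}
\int|f(x,u_n)r_n|+B(u_n^2,|u_nr_n|)\to0.
\end{equation}
For the first term use
$|f(x,s)|\leq\ve(|s|+|s|^{2^\sharp-1})+C_\ve|s|^{q-1}$. In the second,
\eqref{young} lets us replace $W$ by $W^{(j)}$, and then Young's
inequality gives the bound $C_j|u_n|_q^3|r_n|_q$.

The next two lemmas are proved in the Appendix.

\begin{lem}\label{reg}
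Assume $A)$ or $F_2)'$. If $u$ solves \eqref{P}, then $u\in H^1\cap C_0$
and $\Phi_u\in C_0$. If moreover $u\geq0$ and $u\neq0$, then $u>0$ everywhere.
\end{lem}

\begin{lem}\label{sob}
Let $\delta>0$, $0\leq u\in H$ and $Q(u)\leq\Lambda$. Then, with $C$
independent of $u$,
\[
\int_{\{u>3\delta\}}u^{2^\sharp}\leq
\begin{cases}
C&\mbox{if }N\geq3,\\
C\big(1+|\{\delta<u<2\delta\}|\big)&\mbox{if }N=2.
\end{cases}
\]
\end{lem}

Under $F_2)'$, the functional
\[
I(u)=\frac12\|u\|^2+\int F(x,u^+)-\frac\la4D(u^+)
\]
is of class $C^1$ on $H$ and Lipschitz on bounded sets. Its derivative is
weakly sequentially continuous, as one sees by approximating $W$ with
$W^{(j)}$. Moreover, $I(u)\geq\|u\|^2/4$ and $I'(u)u\geq\|u\|^2/2$ near
$0$. Testing with $u^-$ and using Lemma \ref{reg}, we see that its nonzero
critical points are positive solutions. If $W$ and $F$ are radial, the
same holds for $I|_{H_r}$ by symmetric criticality.

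\begin{lem}\label{ps}
Assume $F_2)'$. Suppose that $X=H$ and $F=F(s)$, or that $X=H_r$ and $W$,
$F$ are radial. If $I|_X$ has a bounded Palais--Smale sequence $(u_n)$ at
a level $c>0$, then there is a positive solution $u\in X$ with $J(u)\leq c$.
\end{lem}

\begin{proof}
Let $X=H$. Suppose that, along a subsequence,
$u_n(\cdot+y_n^i)\rightharpoonup U_i\neq0$ for $i=1,\dots,l$, where
$|y_n^i-y_n^{i'}|\to\infty$ for $i\neq i'$. The $U_i$ are critical points,
so their norms are bounded away from $0$, and
$\sum\|U_i\|^2\leq\sup\|u_n\|^2$. We may therefore take $l\geq0$ maximal.
Put $S_n=\sum U_i(\cdot-y_n^i)$ and $r_n=u_n-S_n$. Then
$r_n(\cdot+y_n^i)\rightharpoonup0$ for all $i$, and Lions' lemma and the
maximality of $l$ give $|r_n|_q\to0$. By \eqref{vanish},
\[
\|r_n\|^2=\langle u_n,r_n\rangle+o(1)=I'(u_n)r_n+o(1)\to0.
\]
Hence $c=\lim I(S_n)=\sum I(U_i)$. The last equality is clear when $W$ and
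the $U_i$ have compact support, and follows in general by approximation.
As $c>0$, we have $l\geq1$ and $I(U_i)\leq c$ for some $i$.

If $X=H_r$, let $u$ be a weak limit of $(u_n)$. The same computation with
$r_n=u_n-u$ gives $u_n\to u$ along a subsequence.
\end{proof}

We shall use Struwe's monotonicity trick, in the form given by Jeanjean.

\begin{theo}[{\cite[Theorem 1.1]{J}}]\label{jean}
Let $I_\theta=\mathcal A-\theta\mathcal B$ be $C^1$ functionals on a Banach
space, with $\theta$ in an interval of $(0,\infty)$, $\mathcal B\geq0$ and
$\mathcal A(u)\to\infty$ as $\|u\|\to\infty$. Let $c_\theta$ be the infimum of
$\max_\gamma I_\theta$ over the paths $\gamma$ joining $0$ to a fixed
point $e$. If $c_\theta>\max\{I_\theta(0),I_\theta(e)\}$ for all $\theta$,
then for almost every $\theta$ the functional $I_\theta$ has a bounded
Palais--Smale sequence at the level $c_\theta$.
\end{theo}

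The following proof uses Theorem \ref{poho}, which is established
independently in Section \ref{nonex}.

\begin{proof}[Proof of Theorem \ref{main}: existence]
Assume \eqref{crit}. Let $X=H_r$ if $W$ is radial, and $X=H$ otherwise.

\smallskip\noindent{\it Step 1: approximate problems.}
For large $j$, \eqref{crit} holds at some $s_0$ with $w_j$ in place of
$w$. Choose a radial $\psi\in C_c^\infty$, with $0\leq\psi\leq s_0$, which
differs from $s_0\one_{B_1}$ only on a set of small measure. Then
\[
\limsup_{R\to\infty}R^{-N}J(\psi(\cdot/R))\leq
\int\Big[\frac\mu2\psi^2+F(\psi)-\frac{\la w_j}4\psi^4\Big]<0.
\]
Fix $e=\psi(\cdot/R)$ with $J(e)<0$, and let $c_1=\max_{0\leq t\leq1}J(te)$.

For $n\geq1$ and $\theta\in[1,2]$, replace $\la$ by $\theta\la$, and $f$ on
$[0,\infty)$ by $\min\{f^+,n\}-\theta f^-$, where $f=f^+-f^-$. By $A)$, the
new nonlinearity satisfies $F_2)'$. The corresponding functionals
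$I_\theta$ have the form required in Theorem \ref{jean}, and
$I_\theta(te)\leq J(te)$, so that $0<c_\theta\leq c_1$. Theorem \ref{jean} and
Lemma \ref{ps} give $\theta_n\in[1,1+1/n]$ and positive $u_n\in X$ with
energy at most $c_1$, such that
\begin{equation}\label{Pn}
Lu_n+\mu u_n+f_n(u_n)=\la_n\Phi_{u_n}u_n .
\end{equation}
Here $f_n=\min\{f^+,n\}-\theta_nf^-$ and $\la_n=\theta_n\la$. Since
$P(\xi)\leq|\xi|^2/\sqrt{|\xi|^2+m^2}$, Theorem \ref{poho} applied to
\eqref{Pn} yields
\begin{equation}\label{Qb}
Q(u_n)\leq2Nc_1.
\end{equation}

\smallskip\noindent{\it Step 2: $(u_n)$ is bounded in $L^2$.}
Suppose that $M=|u_n|_2^2\to\infty$ along a subsequence, and write $u=u_n$.
Fix $\delta>0$ such that $|f_n(s)|\leq\mu s/8$ on $[0,4\delta]$ for all $n$
and, if $w<\infty$, such that $\la w\delta^2\leq\mu/100$. For Lipschitz
$\eta$ with $\eta(0)=0$ we have
$|\langle Lu,\eta(u)\rangle|\leq{\rm Lip}(\eta)Q(u)$. So
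\begin{equation}\label{test}
\Big|\int\big(\mu u+f_n(u)-\la_n\Phi_uu\big)\eta(u)\Big|\leq C_\eta .
\end{equation}
We claim that $Y=\int_{\{u>3\delta\}}u^{2^\sharp}$ satisfies
\begin{equation}\label{Y}
Y=O(1)\ \mbox{ if $N\geq3$ or $w=\infty$},\qquad Y=o(M)\ \mbox{ otherwise}.
\end{equation}
For $N\geq3$ this is Lemma \ref{sob}. For $N=2$, take $\eta$ with
$\one_{[\delta,2\delta]}\leq\eta\leq\one_{[\delta/2,3\delta]}$. Put
$Z_j(x)=\int W^{(j)}(x-y)(u(x)-u(y))^2dy$, and define $Z$ in the same way
with $W$. Since $W^{(j)}\leq C_jK$, \eqref{Qb} gives $\int Z_j\leq C_j'$.

If $w=\infty$, use $\Phi_u\geq w_ju^2/2-Z_j$. For a fixed large $j$, on the
set where $\eta(u)\neq0$ we get
$\la_n\Phi_uu-\mu u-f_n(u)\geq\mu u/2-CZ_j$. By \eqref{test},
$|\{\delta<u<2\delta\}|=O(1)$.

If $w<\infty$, use $\Phi_u\leq2wu^2+2Z$. On the same set we get
$\mu u+f_n(u)-\la_n\Phi_uu\geq\mu u/2-CZ$. Since
$\int Z\leq C'_j+4(w-w_j)M$ for every $j$, we obtain
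$|\{\delta<u<2\delta\}|=o(M)$. In both cases Lemma \ref{sob} gives \eqref{Y}.

Now let $\rho_1=u^2\one_{\{u\leq3\delta\}}$ and $\rho_2=u^2-\rho_1$. Then
\begin{equation}\label{rho2}
B(u^2,\rho_2)=o(M).
\end{equation}
Indeed, if $Y=O(1)$, then $\rho_2$ is bounded in $L^1\cap L^{N/(N-1)}$, and
\eqref{split} gives
\[
B(u^2,\rho_2)\leq\ve M|\rho_2|_1+9\delta^2|W'|_1|\rho_2|_1
+|W'|_{N/2}|\rho_2|_{N/(N-1)}^2\leq C\ve M+C_\ve .
\]
If $N=2$ and $w<\infty$, then $2^\sharp=4$ and
$B(u^2,\rho_2)\leq w(9\delta^2M+Y)^{1/2}Y^{1/2}=o(M)$.

Using \eqref{test} with $\eta(s)=(\min\{s,12\delta-3s\})^+$, we find
$\la_nB(u^2,\rho_1)\leq\frac98\mu M+C$. With \eqref{rho2} this gives
$\la_nD(u)\leq\frac98\mu M+o(M)$. The primitive $F_n$ of $f_n$ satisfies
$F_n(s)\geq-\frac\mu{16}s^2-Cs^{2^\sharp}\one_{\{s>3\delta\}}$. Therefore
\[
c_1\geq\frac\mu2M+\int F_n(u)-\frac{\la_n}4D(u)
\geq\Big(\frac12-\frac1{16}-\frac9{32}\Big)\mu M-o(M),
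\]
which is absurd.

\smallskip\noindent{\it Step 3: passage to the limit.}
By \eqref{Qb} and Step 2, $(u_n)$ is bounded in $H$. From \eqref{Pn},
\begin{equation}\label{neh}
\|u_n\|^2+\int\min\{f^+(u_n),n\}u_n\leq2\int f^-(u_n)u_n+2\la D(u_n).
\end{equation}
The right hand side is at most
$\frac12\|u_n\|^2+C\|u_n\|^{2^\sharp}+C\|u_n\|^4$, so $\inf\|u_n\|>0$. Then
\eqref{vanish}, applied to $f^-$, shows that $\inf|u_n|_q>0$. After passing
to a subsequence, and translating if $X=H$, we have $u_n\to u\neq0$ weakly
in $X$ and a.e. By \eqref{neh}, $\int|f_n(u_n)|u_n\leq C$, so
$\int_{\{u_n>T\}}|f_n(u_n)|\leq C/T$. Vitali's theorem gives
$f_n(u_n)\to f(u)$ in $L^1_{\rm loc}$. Thus $u$ solves \eqref{P}, and $u>0$
by Lemma \ref{reg}.
\end{proof}

For the rest of this section we make the assumptions of Theorem \ref{xdep}.
Take a radial $0\leq e\in C_c^\infty$ with $D(e)>0$. Since $F=o(s^4)$ at
infinity, $I(te)\to-\infty$ as $t\to\infty$. So the set
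\[
\Gamma=\{\gamma\in C([0,1],H_r):\gamma(0)=0,\ I(\gamma(1))<0\}
\]
is not empty, and $c=\inf_{\gamma\in\Gamma}\max_\gamma I>0$. We show that $c$
can be computed on monotone paths. The argument is adapted from the one of
Bienstock and Seymour \cite{BiS} for graph searching.

\begin{lem}\label{mono}
For every $\ve>0$ there is a polygonal path $\gamma\in\Gamma$ with
$\max_\gamma I\leq c+2\ve$ and $\gamma(t)\leq\gamma(t')$ a.e. whenever $t\leq t'$.
\end{lem}

\begin{proof}
Since $I(u^+)\leq I(u)$, by density there is a polygonal path in $\Gamma$,
with nonnegative vertices in $C_c^\infty$, on which $I<c+\ve$. It lies in
$\mathcal K=\{v\in H_r:0\leq v\leq T\one_{B_T}\}$ for some $T$. On $\mathcal K$,
the functional $\Psi=I-\frac12\|\cdot\|^2$ is bounded and weakly
sequentially continuous. Also, there is $\eta>0$ such that
$|\Psi(v)-\Psi(v')|\leq\ve$ if $v,v'\in\mathcal K$ and $|v-v'|_\infty\leq\eta$.
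Choose points $0=u_0,u_1,\dots,u_n$ on the path, the last being its
endpoint, with $|u_{i+1}-u_i|_\infty\leq\eta$.

Consider all $(v_0,\dots,v_n)\in\mathcal K^{n+1}$ such that
\[
v_0=0,\qquad I(v_n)\leq I(u_n),\qquad I(v_i)\leq c+\ve,\qquad
v_{i+1}\leq v_i+\eta .
\]
They form a nonempty weakly compact set. Among the minimizers of
$\sum I(v_i)$ on this set, choose one which minimizes $\sum\int v_i$.

For nonnegative numbers,
$(a\vee a')(b\vee b')+(a\wedge a')(b\wedge b')\geq ab+a'b'$. Together with
\eqref{lattice} and $W\geq0$, this gives
\[
I(v_i\vee v_{i+1})+I(v_i\wedge v_{i+1})\leq I(v_i)+I(v_{i+1}).
\]
Suppose that $v_i\leq v_{i+1}$ fails, so that $i\geq1$. If
$I(v_i\vee v_{i+1})<I(v_{i+1})$, replace $v_{i+1}$ by $v_i\vee v_{i+1}$.
Otherwise $I(v_i\wedge v_{i+1})\leq I(v_i)$, and we replace $v_i$ by
$v_i\wedge v_{i+1}$. Either change preserves the constraints and contradicts
minimality. Hence $v_0\leq\dots\leq v_n$. By the convexity of $\|\cdot\|^2$
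and the choice of $\eta$, we have $I\leq c+2\ve$ on each segment
$[v_i,v_{i+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xdep}]
By Lemma \ref{ps}, it suffices to find a bounded Palais--Smale sequence in
$H_r$ at a positive level. For (a), apply Theorem \ref{jean} with
$\theta=\la$ in any compact subinterval of $(0,\infty)$. For (b), the Mountain
Pass Theorem gives a Palais--Smale sequence at the level $c$. As in
\cite{M}, it is bounded because $4I(u)-I'(u)u\geq\|u\|^2$.

For (c), we construct paths in $\Gamma$ with $\max I\leq c+2\ve$ which stay in
a ball independent of $\ve\in(0,1)$. This is enough: by
\cite[Theorem 2.8]{Wi}, for small $\ve$ there is a point $u$ within distance
$2$ of such a path with $|I(u)-c|\leq4\ve$ and $\|I'(u)\|\leq16\ve$.

Being radial and superharmonic, $W$ is a nonincreasing function of $|x|$, and
so is $\Phi_u$ for $u\in H_r$. Also, $W(x)\geq c_0|x|^{2-N}$ for $|x|\geq1$,
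with $c_0>0$. Since $W\leq C(1+1/|x|)$, the Hardy inequality
$\int u^2/|x|\leq C\|u\|^2$ of \cite{He} gives
$|W\ast(uv)|_\infty\leq C\|u\|\|v\|$.

\smallskip\noindent{\it Step 1: a direction of descent.}
By $F_2)'$, $f(x,s)\leq\frac\mu8s+C_\ast s^3$ for $s\geq0$. Let
$\varphi=\zeta(\cdot/R)$, where $0\leq\zeta\in C_c^\infty(B_1)$ is radial and
nonzero. On $B_R$ we have $W\ast\varphi^2\geq W(2R)|\varphi|_2^2\geq c'R^2$.
So we can fix $R$ so large that
\[
Q(\varphi)\leq\frac\mu8|\varphi|_2^2,\qquad
\la W\ast\varphi^2\geq12C_\ast\varphi^2 .
\]
Let $0\leq u\in H_r$ satisfy $\la\Phi_u(R)\geq\frac32\mu$, and consider the
continuous path $z_t=\sqrt{u^2+t\varphi^2}$, $t\geq0$. By \eqref{lattice},
$\|z_t\|^2\leq\|u\|^2+\frac98\mu t|\varphi|_2^2$. Moreover,
$12C_\ast\int(z_t^4-u^4)\leq\la(D(z_t)-D(u))$ and
$\la(D(z_t)-D(u))\geq2t\la\int\Phi_u\varphi^2\geq3\mu t|\varphi|_2^2$. Hence
\begin{equation}\label{escape}
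I(z_t)-I(u)\leq\frac58\mu t|\varphi|_2^2-\frac{11}{48}\la\big(D(z_t)-D(u)\big)
\leq-\frac{\mu t}{16}|\varphi|_2^2 .
\end{equation}

\smallskip\noindent{\it Step 2: a bound along the monotone path.}
Let $u=\gamma(t)$ run along the path of Lemma \ref{mono} as long as
$\la\Phi_u(R)\leq\frac32\mu$. Put $a(t)=\int_{B_R}u^2$ and
$d(t)=D(u\one_{B_R})$. Then $a\leq\Phi_u(R)/W(2R)\leq C$.

If $|y|\geq R=|x|$ and the angle between $x$ and $y$ is at most $\pi/3$, then
$|x-y|\leq|y|$. As $u$ is radial, this gives
$\int_{B_R^c}Wu^2\leq C\Phi_u(R)\leq C$. By the mean value inequality,
$W\ast(u^2\one_{B_R})\leq aW$. Consequently
\[
\la D(u)\leq\la d+\la a\int_{B_R^c}Wu^2+\la\int_{B_R^c}\Phi_uu^2
\leq\la d+C+\frac32\|u\|^2 .
\]
Since $F\geq0$, we also have $\|u\|^2\leq2(c+2)+\frac\la2D(u)$. Thus
$\|u\|^2\leq C(1+d)$. The path is monotone, so away from its vertices
\[
d'\leq2|\Phi_u|_\infty a'\leq C(1+d)a'.
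\]
Hence $1+d\leq e^{Ca}$, and $\|u\|$ is bounded independently of $\ve$.

If $\la\Phi_u(R)$ never reaches $\frac32\mu$, we keep $\gamma$. Otherwise we
stop at the first time it does, and continue with $z_t$ up to
$t=16(c+3)/(\mu|\varphi|_2^2)$. By \eqref{escape}, the resulting path has the
required properties.
\end{proof}

\section{The variational inequality and proofs of the non existence results}
\label{nonex}

We begin with the deformation. The set $t^{-1}E_t$ in the proof below is the
continuous Steiner symmetrization of $E$ at time $\log t$, see \cite{B1},
\cite{B2}. We prove all the properties that we need.

\begin{lem}\label{infl}
Let $0\leq u\in H\cap C_0$. For $t>1$ there are functions $u_t\in H$, with
$u_t\geq u$, such that
\begin{itemize}
\item[(i)] $|\{u_t>s\}|=t|\{u>s\}|$ for all $s>0$;
\item[(ii)] $D(u_t)\geq tD(u)$;
\item[(iii)] $Q(u_t)\leq t\int P(\xi_1/t,\xi_2,\dots,\xi_N)|\hat u(\xi)|^2d\xi$;
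\item[(iv)] $|u_t-u|_\infty\to0$ as $t\downarrow1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E\subset\R$ be a finite union of nondegenerate compact intervals. Define
$E_t$, $t\geq1$, as follows. Starting from $E_1=E$, each component keeps its
midpoint and has length proportional to $t$. When components touch, their
union is treated as a single component and the process continues. There are
finitely many such times. Clearly $E\subset E_t$, $|E_t|=t|E|$ and
$(E+y)_t=E_t+y$. Each component of $E_t$ meets $E$, so every point of $E_t$
is within distance $(t-1)|E|$ of $E$.

If $E\subset E'$, then $E_t\subset E'_t$. Indeed, an interval of length $l$
lies in one of length $l'$ exactly when the distance between their midpoints
is at most $(l'-l)/2$. This condition persists up to the next merging time,
at which the argument can be restarted. Applying this monotonicity to an
intersection, with isolated points discarded, we get
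\begin{equation}\label{overlap}
|E_t\cap(E'_t+y)|\geq t\,|E\cap(E'+y)|\quad\mbox{for all $E$, $E'$ and $y\in\R$}.
\end{equation}

Next, let $\kappa\geq0$ be bounded, even and nonincreasing on $[0,\infty)$. For
two intervals of given lengths, the integral of $\kappa(x-y)$ over their
product is a nonincreasing function of the distance between their midpoints.
This holds because a convolution of symmetric nonincreasing functions is
symmetric nonincreasing. Between merging times, the components of $t^{-1}E_t$
have fixed lengths and midpoints proportional to $1/t$. So
$\int_{t^{-1}E_t}\int_{t^{-1}E'_t}\kappa(x-y)$ is nondecreasing in $t$. Since
$\kappa$ is arbitrary, rescaling gives
\begin{equation}\label{riesz}
\int_{E_t}\int_{E'_t}\kappa(x-y)\,dx\,dy\geq\int_{tE}\int_{tE'}\kappa(x-y)\,dx\,dy .
\end{equation}

Write $x=(x_1,x')$. Let $z\geq0$ take finitely many values, and suppose that
its level sets $\{z>s\}$, $s>0$, are finite unions of closed dyadic cubes.
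Define $z_t$ by $\{z_t(\cdot,x')>s\}=\{z(\cdot,x')>s\}_t$, and put
$\tilde z(x)=z(x_1/t,x')$. The heat kernel is a product of one dimensional
Gaussians. Hence the layer cake formula, \eqref{overlap} and \eqref{riesz}
give, for $y\in\R^N$ and $\tau>0$,
\begin{equation}\label{two}
\int z_t^2\,z_t^2(\cdot+y)\geq t\int z^2\,z^2(\cdot+y),\qquad
\int z_t\,e^{\tau\Delta}z_t\geq\int\tilde z\,e^{\tau\Delta}\tilde z .
\end{equation}

Take such functions $z^j\uparrow u$, and let $u_t$ be the increasing limit of
$z^j_t$. By monotone convergence, (i) holds and \eqref{two} holds with $z=u$.
Integrating the first inequality against $W(y)$ gives (ii). By \eqref{sub},
$Q(v)=\int_0^\infty(|v|_2^2-\int v\,e^{\tau\Delta}v)\,d\nu$. Since
$|u_t|_2=|\tilde u|_2$, the second inequality gives $Q(u_t)\leq Q(\tilde u)$,
which is (iii). Finally, if $\{u>\ve\}\subset B_R$, then
\[
u(x)\leq u_t(x)\leq\max\Big\{\ve,\ \max_{|y-x|\leq2R(t-1)}u(y)\Big\},
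\]
and (iv) follows.
\end{proof}

Under $A)$, for bounded $a\in H$ and for $\varphi\in H$, we write
$J'(a)\varphi=\langle a,\varphi\rangle+\int(f(a)-\la\Phi_aa)\varphi$.

\begin{lem}\label{taylor}
Assume $A)$, and let $T,\ve>0$. If $a,b\in H$, $0\leq a,b\leq T$, and
$|b-a|_\infty+|b^2-a^2|_1$ is small enough (depending on $T$ and $\ve$), then
\[
J(b)\geq J(a)+J'(a)(b-a)-\ve|b^2-a^2|_1-\frac\la2\int\Phi_a(b-a)^2 .
\]
\end{lem}

\begin{proof}
The quadratic part of $J$ is convex. Since $f$ is continuous and $f(s)=o(s)$,
we have $|f(s)-f(s')|\leq\frac\ve2\max\{s,s'\}$ for $s,s'\in[0,T]$ close
enough. Hence $|F(b)-F(a)-f(a)(b-a)|\leq\frac\ve2|b^2-a^2|$. Finally, with
$\rho=b^2-a^2$,
\[
D(b)-D(a)-4\int\Phi_aa(b-a)=2\int\Phi_a(b-a)^2+B(\rho,\rho),
\]
and $|B(\rho,\rho)|\leq C(|\rho|_\infty+|\rho|_1)|\rho|_1$ by \eqref{split}.
\end{proof}

As in Brock's symmetry method \cite{B2}, we now use that the energy of a
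solution cannot decrease to first order along the deformation.

\begin{proof}[Proof of Theorem \ref{poho}]
We may take $j=1$. By Lemma \ref{reg}, Lemma \ref{infl} applies to $u$. We have
$|u_t^2-u^2|_1=(t-1)|u|_2^2$, and so
\[
\int\Phi_u(u_t-u)^2\leq(t-1)|u|_2^2\,\sup\Big(\Phi_u\frac{u_t-u}{u_t+u}\Big)
=o(t-1).
\]
Here we used that $\Phi_u\in C_0$, that $u$ is positive and continuous, and
(iv). Since $J'(u)=0$, Lemma \ref{taylor} gives $J(u_t)\geq J(u)-o(t-1)$. On
the other hand, (i)--(iii) give
\[
J(u_t)\leq tJ(u)-\frac t2\int\big[P(\xi)-P(\xi_1/t,\xi')\big]|\hat u|^2d\xi .
\]
Combine the two inequalities, divide by $t-1$, and apply Fatou's lemma as
$t\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: non existence]
Suppose that \eqref{crit} fails. Then $w<\infty$ and
$G(s)=\frac\mu2s^2+F(s)-\frac{\la w}4s^4\geq0$. Since $D(z)\leq w|z|_4^4$,
\begin{equation}\label{low}
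J(z)\geq\frac12Q(z)+\int G(z)\quad\mbox{for all bounded }z\in H.
\end{equation}
Let $u\neq0$ be a solution and put $v=|u|\in H^1\cap C_0$. By Kato's inequality,
\begin{equation}\label{subsol}
Lv+\mu v+f(v)\leq\la\Phi_vv .
\end{equation}
If two nonnegative functions in $H^1\cap C_0$ satisfy \eqref{subsol}, so does
their maximum. This follows from Kato's inequality applied to their
difference, and from $W\geq0$. Thus, for $R>0$ and $h=R/n$, all the functions
\[
v_i=\max_{0\leq l\leq i}v(\cdot+lhe_1),\qquad i=0,\dots,n,
\]
satisfy \eqref{subsol}. In particular $J'(v_{i+1})(v_i-v_{i+1})\geq0$.

We have $0\leq v_{i+1}-v_i\leq|v(\cdot+(i+1)he_1)-v(\cdot+ihe_1)|$, and
similarly for the squares. So, uniformly in $i$,
\[
|v_{i+1}-v_i|_2+|v_{i+1}^2-v_i^2|_1\leq Ch,\qquad
|v_{i+1}-v_i|_\infty\to0\ \mbox{ as }h\to0 .
\]
Also $\Phi_{v_i}\leq w|v|_\infty^2$. For large $n$, Lemma \ref{taylor} with
$a=v_{i+1}$ and $b=v_i$ gives $J(v_{i+1})\leq J(v_i)+Ch(\ve+h)$. Summing over
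$i$, we conclude that for each $R$ and all large $n$
\[
J(v_n)\leq J(v)+1 .
\]

Fix $\delta>0$ with $3\delta<\max v$ and $G(s)\geq\mu s^2/4$ on $[0,2\delta]$.
By \eqref{low}, $Q(v_n)$ and $|\{\delta<v_n<2\delta\}|$ are bounded
independently of $R$. By Lemma \ref{sob}, so is $|\{v_n>3\delta\}|$. But
$\{v>3\delta\}$ contains a cube of some side $r>0$, and so
$|\{v_n>3\delta\}|\geq Rr^{N-1}$ when $h<r$. This is a contradiction for large $R$.
\end{proof}

For the last theorem we design $F$ so that the region $0<s<1$ is foliated by
supersolutions which are very nearly solutions. A sweeping argument then
pushes a small solution down to $0$, and a large one up to $1$ near infinity.

\begin{proof}[Proof of Theorem \ref{counter}]
It suffices to treat one value of $\la$. Indeed, the substitution
$u=\tau\tilde u$ changes $(\la,F)$ into $(\tau^2\la,\tau^{-2}F(x,\tau s))$ and
preserves $F_1)$--$F_3)$. We write $A=L+\mu$. The formula for $K$ gives
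\begin{equation}\label{Kdec}
K(z)\leq C_{m'}|z|^{-4}e^{-m'|z|}\quad\mbox{for every }m'\in(0,m).
\end{equation}

\smallskip\noindent{\it Step 1: the foliation.}
Let $0\leq h_0\in C_c^\infty(B_1)$ be radial and nonzero, and let
$g_0=(1-\Delta)^{-1}h_0$. Then $g_0$ is smooth and positive, and it is a
multiple of $e^{-|x|}/|x|$ outside $B_1$. So $|\nabla g_0|\leq\beta g_0$ for
some $\beta$. Put
\[
\kappa=\sqrt{m^2-\omega^2},\quad b=\beta\kappa,\quad g(x)=g_0(\kappa x),\quad
w_\pm=\int W(z)e^{\pm2b|z|}dz .
\]
Take $\omega\in(0,m)$ so close to $m$ that
\[
2b<\sigma,\qquad\sigma+b<m,\qquad4w_+<kw_- .
\]
In particular $3b<m$. The function $h=Ag$ equals
$(\sqrt{-\Delta+m^2}+\omega)^{-1}[\kappa^2h_0(\kappa\,\cdot)]$. The kernel of
this resolvent is positive, and is dominated by the Bessel kernel of
$(-\Delta+m^2)^{-1/2}$. Hence $0<h\leq Ce^{-m|x|}$.

Let $\phi(t)=t/\sqrt{1+t^2}$ and, for $a>0$,
\[
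v_a=\phi(ag),\qquad h_a=a\phi'(ag)h,\qquad E_a=Av_a-h_a .
\]
For each $x$, the map $a\mapsto v_a(x)$ increases from $0$ to $1$, and
$a\partial_av_a=v_a(1-v_a^2)$. Since $|\nabla g|\leq bg$ and $t\phi'\leq\phi$,
\begin{equation}\label{va}
v_a(y)\leq e^{b|x-y|}v_a(x),\qquad0<h_a(x)\leq Ce^{-(m-b)|x|}v_a(x).
\end{equation}
We claim that, for some $C_1\geq\mu$,
\begin{equation}\label{Ea}
|E_a|+|a\partial_aE_a|\leq C_1v_a^3,\qquad
E_a\to\mu\ \mbox{ locally uniformly as }a\to\infty .
\end{equation}
With $t=ag(x)$ and $t'=ag(x+z)$, the quantities $E_a(x)$ and
$a\partial_aE_a(x)$ are equal to
\[
\mu\big(\psi(t)-t\psi'(t)\big)-\int K(z)\big[\psi(t')-\psi(t)-\psi'(t)(t'-t)\big]dz
\]
for $\psi=\phi$ and $\psi(t)=t\phi'(t)$, respectively. In both cases
$\psi(0)=0$ and $|\psi''(t)|\leq C\min\{t,t^{-3}\}$. So
$|\psi(t)-t\psi'(t)|\leq C\min\{t^3,1\}$. As
$|t'-t|\leq b|z|e^{b|z|}\min\{t,t'\}$, the square bracket is bounded in modulus
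by $C\min\{t^3,t^{-1}\}|z|^2e^{3b|z|}$. Together with \eqref{Kdec} and the
identity $\phi-t\phi'=\phi^3$, this proves \eqref{Ea}.

\smallskip\noindent{\it Step 2: the potential.}
Fix $\la$ so large that $\alpha_\pm=\la w_\pm\pm C_1$ satisfy
$4\alpha_+\leq k\alpha_-$. Let $S>1$ be a large number, to be chosen later.
Define $f$, odd in $s$, by
\[
\begin{array}{ll}
f(x,v_a(x))=\la\Phi_{v_a}(x)v_a(x)-E_a(x)&\mbox{for }a>0,\\[2pt]
f(x,s)=\la ws^3-\mu s&\mbox{for }1\leq s\leq S,\\[2pt]
f(x,s)=f(x,S)(s/S)^{5/3}&\mbox{for }s\geq S,
\end{array}
\]
and let $F(x,s)=\int_0^sf(x,t)\,dt$. By \eqref{va} and \eqref{Ea}, $f$ is
continuous and $\alpha_-s^3\leq f(x,s)\leq\alpha_+s^3$ on $[0,S]$. Thus $F_1)$
holds, $F_2)$ holds with $p=8/3$, and $0\leq sf\leq kF$ on $[0,S]$. For $s>S$
we have $\partial_s(kF-sf)=(k-8/3)f>0$, so $F_3)$ holds. By construction,
\begin{equation}\label{super}
Av_a+f(x,v_a)-\la\Phi_{v_a}v_a=h_a>0 .
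\end{equation}
Since $\Phi_{v_a}v_a$ increases with $a$, \eqref{Ea} also gives
$\partial_sf(x,s)\geq-C_1s^2/(1-s^2)$ for $0<s<1$.

Suppose now that $u$ is a positive radial solution. By Lemma \ref{reg}, the
functions $u$, $\Phi_u$ and $Au$ belong to $C_0$, so \eqref{MP} is available.
Let $U=\max u=u(x_1)$. We shall meet the inequality
\begin{equation}\label{star}
\mu d+f(x,s+d)-f(x,s)<\la d\big(\Phi_u(x)+2w(s+d)\big),
\end{equation}
with $0\leq s\leq u(x)$ and $d\geq0$. It is false if $d=0$. By the bound on
$\partial_sf$, it is also false if $d$ is small and $|x|$ is large.

\smallskip\noindent{\it Step 3: $U<1$ is impossible.}
Assume $U<1$, and put $v_\infty=1$. The function $d(a)=\sup(u-v_a)^+$ is
continuous on $(0,\infty]$, and $d(\infty)=0$. Suppose that $a<\infty$ and
$(u-v_a)(x)=d(a)=d$, and let $s=v_a(x)$. By \eqref{MP} and \eqref{super},
\[
\mu d\leq f(x,s)-f(x,s+d)+\la d\,\Phi_u(x)+\la s\,W\ast(u^2-v_a^2)(x)-h_a(x).
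\]
Since $u^2-v_a^2\leq2d$, this implies \eqref{star}.

It follows that the closed set $\{a:d(a)=0\}$ is open. Otherwise there would be
$a_j\to a$ with $d(a_j)>0=d(a)$. By \eqref{star}, the maximum points of
$u-v_{a_j}$ stay bounded, so they accumulate at a point where $u=v_a$. This is
excluded by $U<1$ if $a=\infty$, and by \eqref{star} if $a<\infty$. Hence
$u\leq v_a$ for all $a>0$, and $u=0$, a contradiction.

\smallskip\noindent{\it Step 4: $u$ is large on an annulus.}
We claim that, given $M\geq1$, if $S$ is large enough independently of $u$, then
\begin{equation}\label{ann}
u(x)\geq M\quad\mbox{for }R\leq|x|\leq R+3,\qquad\mbox{where }R=|x_1| .
\end{equation}
By \eqref{MP}, $\mu U+f(x_1,U)\leq\la\Phi_u(x_1)U<\la wU^3$. This rules out
$1\leq U\leq S$, so $U>S$. For $0<r\leq1$, $|x-x_1|\leq4$ and $|y-x_1|\geq r$
we have $W(x_1-y)\leq Cr^{-1}W(x-y)$. Therefore
\[
\frac{\alpha_-}\la S^{4/3}U^{2/3}\leq\Phi_u(x_1)\leq2\pi r^2U^2+Cr^{-1}\Phi_u(x).
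\]
Taking for $r$ a small fixed multiple of $(S/U)^{2/3}$, we obtain
$\Phi_u\geq cS^2$ on $\overline{B_4(x_1)}$, with $c>0$ independent of $S$ and $u$.

Fix $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq1=\zeta(0)$. On $B_1$ we have,
with positive constants,
\[
L\zeta^2=2\zeta L\zeta-\int K(\cdot-y)(\zeta-\zeta(y))^2dy\leq C\zeta-c'
\leq C'\zeta^2 .
\]
For $|x_2-x_1|\leq3$, let $t$ be the largest number with
$t\zeta^2(\cdot-x_2)\leq u$. Equality holds at some $x\in B_1(x_2)$. If
$t\leq M$, then $u(x)\leq M$, and \eqref{MP} and the equation give
$\la\Phi_u(x)\leq C'+\mu+\alpha_+M^2$. This is false for large $S$. So
$u(x_2)\geq t>M$, and \eqref{ann} follows by radial symmetry.

\smallskip\noindent{\it Step 5: conclusion.}
Let $\chi$ be smooth, with $0\leq\chi\leq1$, $\chi=0$ on $B_{R+1}$ and $\chi=1$
outside $B_{R+2}$. Put $\Sigma=\{R\leq|y|\leq R+1\}$ and
$\Theta=W\ast\one_\Sigma$. For $|x|\geq R+3$ we have
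\begin{equation}\label{gain}
\begin{gathered}
W\ast\one_{B_R}(x)\leq C_2\Theta(x),\\
h_a(x)+\int K(x-y)(1-\chi(y))v_a(y)\,dy\leq C_3v_a(x)\Theta(x),
\end{gathered}
\end{equation}
with $C_2$, $C_3$ independent of $R$, $a$ and $S$. Indeed, a ray from $x$ which
enters $B_R$ at distance $t_0\geq3$ lies in $\Sigma$ at the distances
$t\in[t_0-1,t_0]$. Since
$\int_{t_0}^\infty te^{-\sigma t}dt\leq C_2\int_{t_0-1}^{t_0}te^{-\sigma t}dt$,
the first bound follows. Next, let $\varrho=|x|-R$. The set $\Sigma$ contains a
ball of diameter $1$ within distance $\varrho$ of $x$, so
$\Theta(x)\geq ce^{-\sigma\varrho}/\varrho$. The second bound then follows from
\eqref{Kdec}, \eqref{va} and $\sigma<m-b$.

We now fix $M$ with $M^2>1+C_2+C_3/\la$, and then $S$ as in Step 4. Put $v_0=0$.
The function $d(a)=\sup(\chi v_a-u)^+$ is continuous on $[0,\infty)$, and
$d(0)=0$. Suppose that $a>0$ and $(\chi v_a-u)(x)=d(a)=d$, and let $s=u(x)$. By
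\eqref{ann} and $u>0$, we have $|x|>R+3$. By \eqref{MP}, \eqref{super} and
\eqref{gain},
\[
\mu d\leq f(x,s)-f(x,s+d)+\la d\,\Phi_u(x)
+v_a(x)\big[\la W\ast(v_a^2-u^2)(x)+C_3\Theta(x)\big].
\]
The function $v_a^2-u^2$ is at most $1$ on $B_R$, at most $1-M^2$ on $\Sigma$,
and at most $2d$ elsewhere. By \eqref{gain} and the choice of $M$, the square
bracket is smaller than $2\la wd$. So \eqref{star} holds.

As in Step 3, the set $\{a:d(a)=0\}$ is open and closed; contact at $a=0$ is
excluded by $u>0$. Thus $u\geq\chi v_a$ for all $a$. Letting $a\to\infty$, we get
$u\geq1$ outside $B_{R+2}$, which contradicts $u\in C_0$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{reg}]
We follow the idea of Brezis and Kato \cite{BK}. Let $\mathcal G$ be the kernel
of $(\sqrt{-\Delta+m^2}+1)^{-1}$. It is positive and integrable, and
$\mathcal G(x)\leq C|x|^{1-N}$. So $\mathcal G\in L^r$ for $1\leq r<N/(N-1)$. By
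Kato's inequality, $v=|u|$ satisfies
\[
\big(\sqrt{-\Delta+m^2}+1\big)v\leq Vv,\qquad
V=\la\Phi_u+C\big(1+v^{2^\sharp-2}\big)\in L^N+L^\infty .
\]
Both sides belong to $H^{-1/2}$, and hence $v\leq\mathcal G\ast(Vv)$.

Suppose that $v\in L^r$ with $r\geq2^\sharp$, and let $r<\bar r<\infty$ with
$1/r-1/\bar r<1/N$. Write $V=V_1+V_2$, where $V_i\geq0$, $V_2$ is bounded and
$|V_1|_N$ is small. By the Hardy--Littlewood--Sobolev inequality, the positive
operator $\mathcal Tz=\mathcal G\ast(V_1z)$ is a strict contraction on $L^r$ and
on $L^{\bar r}$. Since $\mathcal G\ast(V_2v)\in L^r\cap L^{\bar r}$, iteration gives
\[
v\leq\sum_{i\geq0}\mathcal T^i\big(\mathcal G\ast(V_2v)\big)\in L^{\bar r}.
\]
Thus $v\in L^r$ for all $r\in[2,\infty)$. By \eqref{split}, $Vv\in L^{2N}$, and so
$v\leq\mathcal G\ast(Vv)\in L^\infty$.

Now $\Phi_u$ is bounded and $|f(x,u)|\leq C|u|$, so $Lu\in L^2\cap L^\infty$.
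Hence $u\in H^1$. Being the convolution of $\mathcal G$ with a bounded function,
$u$ is uniformly continuous, and so $u\in C_0$. Then $\Phi_u\in C_0$ by
\eqref{split}. Finally, if $0\leq u\neq0$, then $(L+C)u\geq u$ for large $C$, and
$u\geq(L+C)^{-1}u>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sob}]
Write $u=a+b$, where $\hat a=\hat u\one_{B_1}$. Since
$P(\xi)\geq c\min\{|\xi|,|\xi|^2\}$, we have
$|\nabla a|_2+|b|_2+|b|_{2^\sharp}\leq C$. At each point either $b\geq u/6$ or
$a\geq5u/6$. Hence
\[
\int_{\{u>3\delta\}}u^{2^\sharp}\leq C+C\int_{\{a>5\delta/2\}}a^{2^\sharp}.
\]
If $N\geq3$, the last integral is at most $C\int|a|^{2N/(N-2)}\leq C$.

Let $N=2$. We apply the inequality
$|z|_2^2\leq C|\nabla z|_1^2\leq C|\nabla z|_2^2\,|\{\nabla z\neq0\}|$ twice. With
$z=\min\{(a-5\delta/4)^+,\delta/2\}$ it gives
\[
|\{a>2\delta\}|\leq C|\{5\delta/4<a<7\delta/4\}|
\leq C\big(|\{\delta<u<2\delta\}|+|\{|b|>\delta/4\}|\big),
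\]
and the last measure is bounded. With $z=(a-2\delta)^+$ it gives
$|z|_2^2\leq C|\{a>2\delta\}|$. For this second function, Ladyzhenskaya's
inequality yields
\[
\int_{\{a>5\delta/2\}}a^4\leq5^4|z|_4^4\leq C|z|_2^2|\nabla z|_2^2
\leq C|\{a>2\delta\}|,
\]
and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} {\sc Berestycki, H., Lions, P.-L.}: Nonlinear scalar field
equations, I. {\it Arch. Rational Mech. Anal.} {\bf82}, 313--345 (1983).

\bibitem{BBS} {\sc Bernini, F., Bieganowski, B., Secchi, S.}: Semirelativistic
Choquard equations with singular potentials and general nonlinearities arising
from Hartree--Fock theory. arXiv:2102.02168.

\bibitem{BS} {\sc Bieganowski, B., Secchi, S.}: The semirelativistic Choquard
equation with a local nonlinear term. arXiv:1805.05628.

\bibitem{BiS} {\sc Bienstock, D., Seymour, P.}: Monotonicity in graph searching.
{\it J. Algorithms} {\bf12}, 239--245 (1991).

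\bibitem{BK} {\sc Brezis, H., Kato, T.}: Remarks on the Schr\"odinger operator
with singular complex potentials. {\it J. Math. Pures Appl.} {\bf58}, 137--151
(1979).

\bibitem{B1} {\sc Brock, F.}: Continuous Steiner--symmetrization.
{\it Math. Nachr.} {\bf172}, 25--48 (1995).

\bibitem{B2} {\sc Brock, F.}: Continuous rearrangement and symmetry of solutions
of elliptic problems. {\it Proc. Indian Acad. Sci. Math. Sci.} {\bf110},
157--204 (2000).

\bibitem{CCD} {\sc Cannone, A., Cingolani, S., Dipierro, S.}: Ground state
solutions for Hartree type equations driven by superposition operators and
Pohozaev identity. arXiv:2607.19076.

\bibitem{CGT} {\sc Cingolani, S., Gallo, M., Tanaka, K.}: Infinitely many free or
prescribed mass solutions for fractional Hartree equations and Pohozaev
identities. {\it Adv. Nonlinear Stud.} (2024), arXiv:2305.14003.

\bibitem{CS} {\sc Cingolani, S., Secchi, S.}: Ground states for the
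pseudo--relativistic Hartree equation with external potential. arXiv:1402.6479.

\bibitem{CZN} {\sc Coti Zelati, V., Nolasco, M.}: Existence of ground states for
nonlinear, pseudorelativistic Schr\"odinger equations. {\it Rend. Lincei Mat.
Appl.} {\bf22}, 51--72 (2011).

\bibitem{CZN2} {\sc Coti Zelati, V., Nolasco, M.}: Ground states for
pseudo--relativistic Hartree equations of critical type. {\it Rev. Mat.
Iberoam.} {\bf29}, 1421--1436 (2013).

\bibitem{FQT} {\sc Felmer, P., Quaas, A., Tan, J.}: Positive solutions of the
nonlinear Schr\"odinger equation with the fractional Laplacian. {\it Proc. Roy.
Soc. Edinburgh Sect. A} {\bf142}, 1237--1262 (2012).

\bibitem{FM} {\sc Francesconi, M., Mugnai, D.}: The fractional Hartree equation
without the Ambrosetti--Rabinowitz condition. arXiv:1606.08211.

\bibitem{FL} {\sc Fr\"ohlich, J., Lenzmann, E.}: Blowup for nonlinear wave
equations describing boson stars. {\it Comm. Pure Appl. Math.} {\bf60},
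1691--1705 (2007).

\bibitem{He} {\sc Herbst, I.W.}: Spectral theory of the operator
$(p^2+m^2)^{1/2}-Ze^2/r$. {\it Comm. Math. Phys.} {\bf53}, 285--294 (1977).

\bibitem{I} {\sc Ikoma, N.}: Existence of solutions of scalar field equations
with fractional operator. arXiv:1603.04006.

\bibitem{J} {\sc Jeanjean, L.}: On the existence of bounded Palais--Smale
sequences and application to a Landesman--Lazer--type problem set on $\R^N$.
{\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf129}, 787--809 (1999).

\bibitem{LL} {\sc Lieb, E.H., Loss, M.}: {\it Analysis}. Graduate Studies in
Mathematics 14, American Mathematical Society, 1997.

\bibitem{LY} {\sc Lieb, E.H., Yau, H.-T.}: The Chandrasekhar theory of stellar
collapse as the limit of quantum mechanics. {\it Comm. Math. Phys.} {\bf112},
147--174 (1987).

\bibitem{L82} {\sc Lions, P.-L.}: Sym\'etrie et compacit\'e dans les espaces de
Sobolev. {\it J. Funct. Anal.} {\bf49}, 315--334 (1982).

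\bibitem{MVS} {\sc Moroz, V., Van Schaftingen, J.}: Existence of groundstates for
a class of nonlinear Choquard equations. {\it Trans. Amer. Math. Soc.} {\bf367},
6557--6579 (2015).

\bibitem{M} {\sc Mugnai, D.}: The pseudorelativistic Hartree equation with a
general nonlinearity: existence, non existence and variational identities.
arXiv:1206.0853.

\bibitem{Wi} {\sc Willem, M.}: {\it Minimax Theorems}. Birkh\"auser, Boston, 1996.

\end{thebibliography}
\end{document}
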